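# Every tame basic coalgebra is the path coalgebra of a quiver with relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jara, Merino and Navarro asked whether every tame basic coalgebra over an algebraically closed field is isomorphic to the path coalgebra of a quiver with relations. They proved this for acyclic quivers. We prove it for all quivers, and show that finitely many relations between any two vertices suffice. The proof rests on a structure theorem: the dual of a tame coalgebra with finitely many simple comodules is an extension of a nodal order (possibly zero) by a finite-dimensional ideal. We also determine exactly when every admissible embedding of a tame coalgebra is defined by relations.

## 1. Introduction

Throughout, $K$ is an algebraically closed field of any characteristic. Quivers may be infinite, and paths are composed from right to left.

A subcoalgebra of the path coalgebra $KQ$ is *admissible* if it contains all vertices and arrows. Every basic coalgebra is isomorphic to an admissible subcoalgebra of $KQ$, where $Q$ is its Gabriel quiver [W]. A *relation ideal* is an ideal $\Omega$ of the path algebra consisting of finite linear combinations of paths of length at least 2. Following Simson [S1], put
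$$C(Q,\Omega)=\{c\in KQ:\langle c,\Omega\rangle=0\},$$
where the paths are orthonormal for $\langle-,-\rangle$.

A coalgebra is *tame* if, for each dimension vector, all but finitely many indecomposable comodules lie in finitely many one-parameter families [S1]. This includes finite type.

Simson [S1, §8] asked whether Gabriel's presentation theorem extends to coalgebras. Jara, Merino and Navarro found wild counterexamples [JMN1] and posed the following question.

**Question** [JMN2, Question 1.1]. Is every tame basic coalgebra isomorphic to some $C(Q,\Omega)$?

### Previous results

- If $Q$ has finitely many paths between any two vertices, every admissible subcoalgebra is some $C(Q,\Omega)$ (Simson [S2, Theorem 3.14]).
- If $Q$ is acyclic, every tame admissible subcoalgebra is some $C(Q,\Omega)$. This is the main theorem of [JMN2].
- Explicit presentations are known when $Q$ has one vertex, by Ringel's work on complete local algebras [Ri]. They are also known when the dual algebra is assumed to be an order, by Drozd's theorem [D2].
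- Every basic coalgebra has a presentation if *infinite* linear combinations of paths are allowed as relations (Simson [S3]).
- Iovanov [I] proved the tame–wild dichotomy for all coalgebras, and showed that tameness can be tested on finite localizations.

To my knowledge, the Question has remained open for general quivers with oriented cycles, even finite ones.

### New results

**Theorem A.** *Let $Q$ be any quiver and $C\subseteq KQ$ a tame admissible subcoalgebra. There are a coalgebra automorphism $\sigma$ of $KQ$, fixing all vertices and arrows, and a relation ideal $\Omega$ such that*
$$\sigma(C)=C(Q,\Omega).$$
*Thus the Question has an affirmative answer. Moreover, $\Omega$ can be chosen to have either one of the following properties.*

*(a) It has a generating set with only finitely many relations between any two vertices.*

*(b) The category of all finite-dimensional representations of $(Q,\Omega)$, nilpotent or not, is the direct sum of the category of finite-dimensional $C$-comodules and copies of the category of finite-dimensional $K[t,t^{-1}]$-modules. The bound quiver $(Q,\Omega)$ is itself tame.*

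By [I], "tame" may be replaced by "not wild" in the hypothesis.

Theorem A follows from a structure theorem. For $n=n_1+\dots+n_r$, the *standard order* $H(n_1,\dots,n_r)$ consists of the matrices in $M_n(K[[t]])$ that are block upper triangular modulo $t$, with diagonal blocks of sizes $n_1,\dots,n_r$.

**Theorem B.** *Let $C\subseteq KQ$ be tame and admissible. Let $A=C^*$, with radical $J$ and vertex idempotents $e_i$. There are a possibly empty family of standard orders $(H_b)_{b\in\mathcal B}$ and a continuous algebra homomorphism $\rho=(\rho_b):A\to\prod_bH_b$ such that:*

1. *$e_i(\ker\rho)e_j$ is finite-dimensional for all $i,j$;*
2. *$\rho(J)=\prod_b\operatorname{rad}H_b$;*
3. *$\sum_b\dim\,(H_b/\operatorname{rad}H_b)\rho_b(e_i)\le2$ for every $i$.*

*If $Q$ has finitely many vertices, then $A$ is Noetherian and is a finitely generated module over its centre.*

In the presence of cycles, the automorphism $\sigma$ cannot always be omitted. Call a subcoalgebra a *branch* if it is infinite-dimensional and all its proper subcoalgebras are finite-dimensional. A *cyclic quiver* has vertex set $\mathbb Z/n$, with $n\ge1$, and its arrows are one arrow $i\to i+1$ for each $i$.

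**Theorem C.** *For a tame admissible $C\subseteq KQ$, the following are equivalent.*

*(a) Every admissible subcoalgebra of $KQ$ isomorphic to $C$ equals $C(Q,\Omega)$ for some $\Omega$.*

*(b) For every branch $D$ of $C$, the full subquiver of $Q$ on the vertices belonging to $D$ is a cyclic quiver.*

*These conditions hold whenever no two distinct simple oriented cycles of $Q$ share a vertex.*

The last assertion contains the theorem of [JMN2].

The main step is Proposition 4.2, which derives finiteness over the centre from tameness alone and so makes Drozd's theorem applicable. Counting parameters of projective presentations is a classical idea, going back to [D1]. Passing to finitely many vertices follows [JMN2] and [I].

## 2. Preliminaries

### Pseudocompact algebras

Duals of coalgebras carry their usual pseudocompact topology. We use the following standard facts, together with the topological Nakayama lemma.

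- Open ideals form a basis of neighbourhoods of zero.
- Continuous linear images and finite sums of closed subspaces are closed.
- Closed subspaces of finite codimension are open.
- The powers of the radical have zero intersection.

Call a pseudocompact algebra *tame* if all its quotients by open ideals are tame finite-dimensional algebras. Subcoalgebras of tame coalgebras are tame ([S2, Theorem 6.7], [I, §2]), so the dual of a tame coalgebra is tame. Tameness passes to opposite algebras, to quotients by closed ideals and to corners $eAe$, because it does so for finite-dimensional algebras.

The dual $\widehat{KQ}=(KQ)^*$ is the algebra of all formal linear combinations of paths. It contains the path algebra $KQ$ as a dense subalgebra. An admissible $C\subseteq KQ$ gives a continuous surjection
$$\pi:\widehat{KQ}\to A=C^*,\qquad I=\ker\pi=C^\perp.$$
The double orthogonal of a subspace of $\widehat{KQ}$ is its closure. Therefore
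$$C=C(Q,\Omega)\iff\overline\Omega=I.\tag{2.1}$$
In particular, such an $\Omega$ exists if and only if $I\cap KQ$ is dense in $I$.

Write $A_{ij}=e_iAe_j$, and use the same notation for ideals. Then $A=\prod_{i,j}A_{ij}$ as a topological vector space. Let $\mathfrak m_i$ be the maximal ideal of the local algebra $A_{ii}$, and let $J_2$ be the closure of $J^2$. For a finite set $F$ of vertices, put $e_F=\sum_{i\in F}e_i$ and $A_F=e_FAe_F$.

**Lemma 2.1 (change of arrows).** *Suppose $Q$ has finitely many arrows between any two vertices. For each arrow $\alpha:j\to i$, choose $c_\alpha\in e_iJ_2e_j$. There is a coalgebra automorphism $\sigma$ of $KQ$, fixing vertices and arrows, such that $\pi'=\pi\sigma^*$ satisfies*
$$\pi'(e_i)=e_i,\qquad \pi'(\alpha)=\pi(\alpha)+c_\alpha,\qquad \ker\pi'=\sigma(C)^\perp.$$

*Proof.* Lift $c_\alpha$ to a formal sum $\tilde c_\alpha$ of paths of length at least 2 parallel to $\alpha$. Let $\theta:KQ\to\widehat{KQ}$ be the homomorphism that fixes vertices and sends $\alpha$ to $\alpha+\tilde c_\alpha$.

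A path $p$ occurs in $\theta(p)$ with coefficient 1. Another path $q$ can occur only if it is longer than $p$ and passes through all vertices of $p$. Hence
$$\sigma(q)=\sum_p\langle\theta(p),q\rangle\,p$$
is a finite sum. The map $\sigma$ fixes vertices and arrows, and it is bijective because it is unitriangular with respect to length. Its dual is a continuous extension of $\theta$, hence an algebra automorphism. The assertions follow. ∎

### Results used from the literature

An *order* is a semiprime $K$-algebra that is finitely generated and free over a central subalgebra $K[[z]]$. Inverting $z$ gives its classical quotient ring.

**(R)** (Rowen [Ro].) Every nonzero ideal of a semiprime ring satisfying a polynomial identity contains a nonzero central element.

**(H)** ([Re]; see [BD2, §2.2].) A hereditary order is a finite product of standard orders. Its nonzero corners are hereditary orders.

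**(D)** (Drozd [D2]; see [BD1, §1] and [BD2, §3.1].) A tame order $\Lambda$ is *nodal*. This means that its quotient ring contains a hereditary order $H\supseteq\Lambda$ such that $\operatorname{rad}H=\operatorname{rad}\Lambda$ and $H\otimes_\Lambda S$ has $\Lambda$-length at most 2 for every simple module $S$.

Our definition of tameness agrees with the usual one for orders, since a module of dimension $d$ is killed by the $d$-th power of the radical.

We also use the usual grading of $H=H(n_1,\dots,n_r)$. If the matrix unit $E$ lies in block $(a,a')$, give $t^mE$ degree $rm+a'-a$. Then
$$H=\prod_{d\ge0}H^{(d)},\quad H^{(1)}H^{(d)}=H^{(d+1)},\quad \operatorname{rad}^kH=\prod_{d\ge k}H^{(d)},\quad \operatorname{rad}^rH=tH.\tag{2.2}$$
The last equality shows that $H=\{x:x\operatorname{rad}H\subseteq\operatorname{rad}H\}$ inside the quotient ring. Thus a hereditary order is determined by its radical.

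## 3. Counting parameters

**Lemma 3.1.** *Let $\Lambda$ be a tame finite-dimensional algebra with idempotents $e,e'$. Suppose $\Lambda e'$ has at most $s$ indecomposable summands. Let*
$$G=GL_m(e\Lambda e)\times GL_n(e'\Lambda e')$$
*act on $M_{m\times n}(e\Lambda e')$ by left and right multiplication. If an affine subspace $Y$ meets every orbit in dimension at most $d$, then $\dim Y\le d+ns$.*

*Proof.* Regard a matrix $f$ as a map $(\Lambda e)^m\to P=(\Lambda e')^n$. Such a map is the direct sum of a minimal presentation of its cokernel, an isomorphism of projectives, and a map $P'\to0$. By Krull–Schmidt, two matrices with isomorphic cokernels therefore lie in the same orbit.

Each cokernel has dimension at most $\dim P$ and at most $ns$ indecomposable summands. By tameness, all cokernels occur in finitely many algebraic families $(M_\tau)_{\tau\in T_a}$, where each $T_a$ is an affine space of dimension at most $ns$. The set
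$$Z_a=\{(f,\tau)\in Y\times T_a:\operatorname{coker}f\cong M_\tau\}$$
is constructible. Indeed, it is the projection of the set of triples $(f,\tau,\phi)$ in which $\phi:P\to M_\tau$ is a $\Lambda$-linear surjection with kernel $\operatorname{im}f$.

The fibres of $Z_a\to T_a$ have dimension at most $d$, so $\dim Z_a\le d+ns$. The projections of the $Z_a$ cover $Y$. ∎

**Lemma 3.2.** *Let $A$ be a tame basic pseudocompact algebra, and let $M''\subseteq M'\subseteq A_{ij}$ be closed $A_{ii}$-$A_{jj}$-subbimodules.*

*(a) If $\mathfrak m_iM'+M'\mathfrak m_j\subseteq M''$, then $\dim M'/M''\le2$.*

*(b) $M'$ is generated by at most eight elements as a left $A_{ii}$-module, and by at most eight elements as a right $A_{jj}$-module.*

*Proof.* For an open ideal $U$, put $M_U=M'/(M''+(M'\cap U))$. Since $M''$ is closed, any uniform bound on $r=\dim M_U$ also bounds $\dim M'/M''$. In $\Lambda=A/U$, choose a linear complement $W$ to the image of $M''$ in the image of $M'$. Then $W\cong M_U$.

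(a) The units of $A_{ii}$ and $A_{jj}$ act on $M_U$ by scalars. Apply Lemma 3.1 with $Y=W$ and $m=n=s=d=1$. It gives $r\le2$.

(b) By (a) and Nakayama's lemma, each $\mathfrak m_j$ is generated by two elements on either side, so its powers are closed. Applying (a) again gives
$$\dim\mathfrak m_j^k/\mathfrak m_j^{k+1}\le2,\qquad\dim A_{jj}/\mathfrak m_j^k\le2k-1\qquad(k\ge1).\tag{3.1}$$

Take $M''=\mathfrak m_iM'$, which is closed, and assume $r\ge1$. The bimodule $M_U$ is killed by $\mathfrak m_i$ on the left and by $\mathfrak m_j^r$ on the right. Let $Y=W^4$, viewed as a space of columns. The action on $M_U^4$ is given by the group
$$GL_4(K)\times(A_{jj}/\mathfrak m_j^r)^\times,$$
whose dimension is at most $15+2r$. Lemma 3.1 gives $4r\le16+2r$, so $r\le8$.

Nakayama's lemma now proves the left-hand statement. The right-hand statement follows by passing to the opposite algebra. ∎

**Corollary 3.3.** *The Gabriel quiver of a tame basic coalgebra is locally finite: each vertex meets only finitely many arrows.*

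*Proof.* Lemma 3.2(a), applied to $e_iJe_j/e_iJ_2e_j$, shows that there are at most two arrows $j\to i$. No vertex has arrows to five distinct other vertices, or from five distinct other vertices. Otherwise the wild path algebra of a five-subspace quiver would be a quotient of $A$. ∎

## 4. Finitely many vertices

In this section, $R$ is a tame basic pseudocompact algebra with $s<\infty$ vertices and radical $J$.

By Lemma 3.2(b), every closed ideal of $R$ is finitely generated on each side. Hence products of closed ideals are closed, and the powers of $J$ form a basis of open neighbourhoods of zero.

Closed ideals also satisfy the ascending chain condition. Let $L$ be the closure of the union of an ascending chain $(L_n)$. Then $JL$ is open in $L$, so $L=L_n+JL$ for large $n$. Nakayama's lemma gives $L=L_n$.

**Lemma 4.1.** *Suppose $R$ is prime and infinite-dimensional. Every nonzero ideal contains a nonzero central element $z\in J$. For any such $z$, the algebra $R$ is finitely generated and free over $K[[z]]$. In particular, every nonzero ideal has finite codimension.*

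*Proof.* Fix a vertex, numbered 1. Put $\mathfrak m=\mathfrak m_1$, $V=\mathfrak m/\mathfrak m^2$ and $W=\mathfrak m^2/\mathfrak m^3$. Both spaces have dimension at most 2 by (3.1), and $VV=W$.

We claim that some $w\in V$ satisfies $wV=W$ or $Vw=W$. This is clear if $\dim W\le1$. Otherwise let $x,y$ be a basis of $V$, and suppose $wV\ne W$ for all $w$. Then
$$xv=\phi(v)a,\qquad yv=\psi(v)b$$
for a basis $a,b$ of $W$ and nonzero linear forms $\phi,\psi$. Since $(x+y)V\ne W$, the two forms are proportional. Any $w$ with $\phi(w)\ne0$ then satisfies $Vw=W$.

Passing to the opposite algebra if necessary, assume $wV=W$, and lift $w$ to $\mathfrak m$. Nakayama's lemma gives $\mathfrak m^2=w\mathfrak m$. Thus $R_{11}/wR_{11}$ is finite-dimensional, and $R_{11}$ is a finitely generated left $K[[T]]$-module, with $T$ acting as $w$. By Lemma 3.2(b), so is $e_1R$.

The torsion submodule of $e_1R$ is a finite-dimensional right ideal. It is therefore killed on the right by some $J^n$. Since $J^n\ne0$ and $R$ is prime, the torsion submodule is zero. So $e_1R$ is free of finite rank over $K[[T]]$.

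Primeness also makes the right action of $R$ on $e_1R$ faithful. Hence $R$ embeds in a matrix ring over $K[[T]]$ and satisfies a polynomial identity. A nonzero ideal has nonzero intersection with $J$, so (R) proves the first assertion.

Let $0\ne z\in J$ be central. It is a non-zero-divisor, so it acts injectively on the finite free $K[[T]]$-module $e_1R$, with finite-dimensional cokernel. Thus $e_1R$ is finitely generated and free over $K[[z]]$. The same holds for $R$, which embeds $K[[z]]$-linearly in $\operatorname{End}_{K[[z]]}(e_1R)$. ∎

**Proposition 4.2.** *The algebra $R$ has a largest finite-dimensional ideal $N(R)$, and $R/N(R)$ is zero or an order. Moreover, $R$ is Noetherian and is a finitely generated module over its centre.*

*Proof.* The ideal $N(R)$ exists by the ascending chain condition. In Steps 1–3 we assume that $R\ne0$ and $N(R)=0$, and we prove that $R$ is an order.

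**Step 1: $R$ is an order modulo a nilpotent ideal.**

By Noetherian induction on closed ideals, some finite product of closed prime ideals is zero. The factors of finite codimension contain $J$. Let $P_1,\dots,P_r$ be the distinct factors of infinite codimension. There is at least one, because $J$ is not nilpotent. By Lemma 4.1 they are pairwise incomparable. Put
$$E=\bigcap_aP_a,\qquad\bar R=R/E\subseteq\prod_aR/P_a.$$

For each $a$, the ideal $J\cap\bigcap_{a'\ne a}P_{a'}$ has nonzero image in $R/P_a$. By Lemma 4.1, it contains an element $w_a$ whose image there is nonzero and central. Put $w=\sum_aw_a\in J$, and let $z$ be its image in $\bar R$. Lemma 4.1 shows that $\bar R$ is an order over $K[[z]]$.

The ideal $E\cap J$ lies in every factor of the product above, so it is nilpotent. If $E\not\subseteq J$, then $E$ contains some $e_i$. In that case $\mathfrak m_i$ is nilpotent and $R_{ii}$ is finite-dimensional. Lemma 3.2(b) then makes $Re_iR$ finite-dimensional, a contradiction. Hence $E\subseteq J$, and $E$ is nilpotent.

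**Step 2: reduction to a torsion-free ideal of square zero.**

Suppose $E\ne0$. Then $E$ is infinite-dimensional. So is $E/E^2$, because $E^n/E^{n+1}$ is a quotient of $(E/E^2)^{\otimes n}$.

Let $E'/E^2$ be the largest finite-dimensional subbimodule of $E/E^2$. Replace $R,E$ by $R/E',E/E'$, which leaves $\bar R$ unchanged. Now $E\ne0$, $E^2=0$, and $E$ contains no nonzero finite-dimensional ideal.

The $\bar R$-bimodule $E$ is finitely generated over $K[[z]]$ on each side. Its left and right torsion submodules are finite-dimensional subbimodules, so both are zero. Thus left and right multiplication by $z$ on $E$ are injective and have finite-dimensional cokernels.

Put $E_1=JE+EJ$. This is a proper open subspace of $E$. Choose vertices $i,j$ and an element $x\in e_iEe_j\setminus E_1$.

**Step 3: a family with too many parameters.**

Let $k=s+3$. The subspace $z^kE_1z^k$ is closed and of finite codimension in $E$. We can therefore choose $\ell$, and then $\ell'\ge\ell$, such that
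$$E\cap J^\ell\subseteq z^kE_1z^k,\qquad(\operatorname{rad}\bar R)^{\ell'}\subseteq z^{\ell+2k}\bar R.\tag{4.1}$$
For $X\in M_k(K)$, define matrices over $R$ by
$$(n_X)_{pq}=X_{pq}\,z^pxz^q,\qquad f_X=\operatorname{diag}(w^{\ell+2},w^{\ell+4},\dots,w^{\ell+2k})+n_X.$$
Suppose that $g,h\in GL_k(R)$ satisfy
$$gf_X\equiv f_{X'}h\pmod{J^{\ell'}}.\tag{4.2}$$

First reduce (4.2) modulo $E$ and cancel $z^\ell$. By (4.1),
$$\bar g_{pq}z^{2q}-z^{2p}\bar h_{pq}\in z^{2k}\bar R.$$
Consequently
$$\bar g_{pq}\in z^{2(p-q)}\bar R\quad(p>q),\qquad\bar h_{pq}\in z^{2(q-p)}\bar R\quad(p<q).\tag{4.3}$$
In particular, $g$ and $h$ are triangular modulo $J$, so their diagonal entries are units.

Next, the diagonal summand of $f_X$ has entries in $J^\ell$. Hence (4.2) shows that $gn_X-n_{X'}h$ has entries in $E\cap J^\ell$. By (4.1), its $(p,q)$ entry satisfies
$$\sum_uX_{uq}\,\bar g_{pu}z^uxz^q-\sum_uX'_{pu}\,z^pxz^u\bar h_{uq}\ \in\ z^pE_1z^q.\tag{4.4}$$

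For $u\ne p$ we have $\bar g_{pu}z^u\in z^{p+1}\bar R$. This is clear if $u>p$, and follows from (4.3) if $u<p$. Likewise $z^u\bar h_{uq}\in z^{q+1}\bar R$ for $u\ne q$. The corresponding terms of (4.4) all lie in $z^pE_1z^q$.

Discard these terms, and cancel $z^p$ on the left and $z^q$ on the right. We obtain
$$X_{pq}\,\bar g_{pp}x\equiv X'_{pq}\,x\bar h_{qq}\pmod{E_1}.$$
Let $\gamma_p\in K^\times$ be the $i$-th coordinate of $g_{pp}$ in $R/J=K^s$. Let $\eta_q\in K^\times$ be the $j$-th coordinate of $h_{qq}$. Since $x\notin E_1$,
$$X'_{pq}=\gamma_pX_{pq}\eta_q^{-1}.\tag{4.5}$$

Taking $g=h=1$ shows that the $f_X$ form an affine subspace of dimension $k^2$ in $M_k(R/J^{\ell'})$. Invertible matrices over $R/J^{\ell'}$ lift to $R$. So (4.5) shows that each orbit meets this subspace in dimension at most $2k$. Lemma 3.1 gives
$$k^2\le2k+ks,$$
contradicting $k=s+3$. Therefore $E=0$, and $R$ is an order.

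**Step 4: the centre.**

Return to arbitrary $R$. We may assume $R\ne N(R)$, so that $R/N(R)$ is an order over some $K[[z]]$. Lift $z$ to $w\in J$, and choose $n\geq1$ with $w^nN(R)=N(R)w^n=0$. For every $a\in R$ we have $[w,a]\in N(R)$. Hence
$$[w^{2n},a]=\sum_{u=0}^{2n-1}w^u[w,a]w^{2n-1-u}=0.\tag{4.6}$$
Thus $w^{2n}$ is central, and $R/w^{2n}R$ is finite-dimensional. It follows that $R$ is a finitely generated module over $K[[T]]$, with $T$ acting as $w^{2n}$. This proves the remaining assertions. ∎

## 5. Proof of Theorem B

The last assertion of the theorem is contained in Proposition 4.2. It remains to construct $\rho$.

**The kernel.** Define
$$N_{ij}=\{a\in A_{ij}:\mathfrak m_i^na=0\text{ for some }n\}.$$
For every finite $F$ containing $i$ and $j$, we have $N_{ij}=e_iN(A_F)e_j$. Indeed, $N(A_F)$ is killed by a power of the radical. Conversely, the image of an element of $N_{ij}$ in the order $A_F/N(A_F)$ is killed by a power of the central parameter, so it is zero.

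Thus $N=\prod_{i,j}N_{ij}$ is a closed ideal of $A$, and every $N_{ij}$ is finite-dimensional. Put $\Lambda=A/N$. Each $\Lambda_F$ is zero or a tame order.

**Gluing the hereditary orders.** Let $H_F\supseteq\Lambda_F$ be given by (D), with $H_F=0$ if $\Lambda_F=0$. Every simple $H_F$-module is a quotient of $H_F\otimes_{\Lambda_F}S$ for a simple $\Lambda_F$-module $S$. It therefore has dimension at most 2. So all block sizes in the standard factors of $H_F$ are at most 2.

For $F\subseteq F'$, the quotient ring of $\Lambda_F$ is the $e_F$-corner of that of $\Lambda_{F'}$. The corner $e_FH_{F'}e_F$ is hereditary and has radical $\operatorname{rad}\Lambda_F$. It therefore equals $H_F$.

Nonzero corners of prime rings are prime. Hence each prime factor of $H_F$ is the corner of a unique prime factor of $H_{F'}$. We obtain a decomposition into ideals
$$\bigcup_FH_F=\bigoplus_{b\in\mathcal B}H_b,$$
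such that the nonzero $e_FH_be_F$ are precisely the prime factors of $H_F$. Put
$$\operatorname{supp}b=\{i:e_iH_be_i\ne0\}.$$

**Each support is finite.** Fix $i\in\operatorname{supp}b$ and a nonzero nonunit $c$ in the centre of $e_iH_be_i$. Suppose that $\operatorname{supp}b$ is infinite.

Given $m$, choose a finite $F\ni i$ containing $2m$ vertices of $\operatorname{supp}b$. Write $e_FH_be_F\cong H(n_1,\dots,n_r)$. This ring contains $2m$ nonzero orthogonal idempotents, so $\sum n_a\ge2m$. Since every $n_a\le2$, we have $r\ge m$.

The centre of its $e_i$-corner is $K[[t]]e_i$. By (2.2),
$$c\in tK[[t]]e_i\subseteq(\operatorname{rad}H_F)^r=(\operatorname{rad}\Lambda_F)^r\subseteq(\operatorname{rad}\Lambda)^m.$$
This holds for every $m$, so $c=0$, a contradiction. Thus every support is finite, and every $H_b$ is a standard order.

**The homomorphism.** For $F=\operatorname{supp}b$, let $\rho_b(a)$ be the image of $e_Fae_F$ under $A_F\to H_F\to H_b$. This map is continuous and unital. On the dense subalgebra $\bigcup_{F'}A_{F'}$, it is the map to $\bigcup_{F'}H_{F'}$ followed by projection to $H_b$. Hence it is a homomorphism.

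The kernel of $\rho=(\rho_b)$ has components $N_{ij}$, which proves (1).

The image $\rho(J)$ is closed, lies in $\prod_b\operatorname{rad}H_b$, and contains every $\operatorname{rad}H_b$. This proves (2).

Finally, if $S_i$ is the simple $\Lambda_F$-module at $i$, then $H_F\otimes_{\Lambda_F}S_i=(H_F/\operatorname{rad}H_F)e_i$. Applying (D) to sets $F$ containing any given finite collection of supports proves (3). ∎

**Normalization.** Let $\epsilon_1,\dots,\epsilon_m$ be orthogonal idempotents with sum 1 in a standard order. The unit $\sum_i\epsilon_i^{(0)}\epsilon_i$ conjugates them to their degree-zero parts $\epsilon_i^{(0)}$. These can be simultaneously diagonalized in degree zero. From now on, we therefore assume that all $\rho_b(e_i)$ are diagonal matrices with entries 0 and 1.

## 6. Proof of Theorem A

**Lemma 6.1.** *Put $\tilde I=\ker(\rho\pi)$. If $\tilde I\cap KQ$ is dense in $\tilde I$, then $I\cap KQ$ is dense in $I$.*

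*Proof.* The quotient $\tilde I_{ij}/I_{ij}\cong N_{ij}$ is finite-dimensional, so $I_{ij}$ is open in $\tilde I_{ij}$. The dense subspace $\tilde I_{ij}\cap KQ$ therefore meets $I_{ij}$ in a dense subspace. Finally, $\bigoplus_{i,j}I_{ij}$ is dense in $I$. ∎

### Existence of the presentation

By Theorem B(2), the closed subspace $\rho(J_2)$ equals $\prod_b\operatorname{rad}^2H_b$. For each arrow $\alpha:j\to i$, we can therefore choose $c_\alpha\in e_iJ_2e_j$ such that
$$\rho(\pi(\alpha)+c_\alpha)\in\prod_bH_b^{(1)}.$$
Apply Lemma 2.1, and replace $C,\pi$ by $\sigma(C),\pi'$. Now $\rho\pi$ sends each path of length $d$ to an element of degree $d$.

Let $x\in\tilde I_{ij}$, and write $x=\sum_dx_d$ according to path length. Then $\rho\pi(x_d)$ is the degree-$d$ part of $\rho\pi(x)=0$, so $x_d\in\tilde I$. Also $x_d\in KQ$, because $Q$ is locally finite.

Hence $\tilde I\cap KQ$ is dense in $\tilde I$. Lemma 6.1 and (2.1) give
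$$C=C(Q,I\cap KQ).$$

### Property (a)

Let $\mathfrak a$ be the closed ideal of $\widehat{KQ}$ generated by the arrows, and put $I^+=\overline{\mathfrak aI+I\mathfrak a}$.

Fix $i,j$, and let $\alpha_u:j\to k_u$ be the finitely many arrows starting at $j$. Each $x\in I_{ij}$ has a unique expression $x=\sum_ux_u\alpha_u$ with $x_u\in e_i\widehat{KQ}e_{k_u}$. The map
$$I_{ij}\to\bigoplus_uA_{ik_u},\qquad x\mapsto(\pi(x_u))_u,$$
is left $e_i\widehat{KQ}e_i$-linear, and its kernel lies in $I\mathfrak a$.

Its target is a Noetherian $A_{ii}$-module, by Lemma 3.2(b) and Proposition 4.2. Its image is therefore finitely generated. Hence $I_{ij}/I^+_{ij}$ is finite-dimensional.

By density, finitely many elements of $I_{ij}\cap KQ$ span this quotient. Let $\Omega$ be generated by these elements, for all $i,j$. Then $\Omega+I^+$ is dense in $I$. In every quotient of $\widehat{KQ}$ by an open ideal, $\mathfrak a$ is nilpotent, so the images of $\Omega$ and $I$ agree. Thus $\overline\Omega=I$, and (2.1) proves (a).

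### Property (b)

Take $\Omega=I\cap KQ$. Put $B=\pi(KQ)\cong KQ/\Omega$, and let $B_+$ be the image of the arrow ideal. By Theorem B and the choice of arrows, the images of the arrows span $\bigoplus_bH_b^{(1)}$. Therefore
$$\rho(B_+)=\bigoplus_b\bigoplus_{d\ge1}H_b^{(d)}.\tag{6.1}$$

Choose $w_b\in\bigoplus_{i\in\operatorname{supp}b}e_iB_+e_i$ whose image is $t$ in $H_b$ and zero in the other factors. Let $F$ consist of $\operatorname{supp}b$ and its finitely many neighbours. As in (4.6), some positive power $z_b$ of $w_b$ commutes with $A_F$. It annihilates the remaining vertices and arrows on both sides. Hence $z_b$ is central in $B$.

Let $M$ be an indecomposable finite-dimensional representation of $(Q,\Omega)$. Each $z_b$ acts on $M$ either invertibly or nilpotently.

*Suppose some $z_b$ acts invertibly.* If $a\in e_iBe_j$ and $\rho_b(a)=0$, then $z_ba\in N_{ij}$. So a power of $z_b$ kills $a$, and $aM=0$. Thus the representations on which $z_b$ is invertible are exactly the finite-dimensional modules over
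$$\rho_b(B)[t^{-1}]=M_n(K[t,t^{-1}]),$$
where $n$ is the matrix size of $H_b$. Every other $z_{b'}$ acts as zero on them.

*Suppose all $z_b$ act nilpotently.* Let $S$ be a composition factor of $M$. It is killed by all $z_b$. Choose $0\ne v\in e_iS$ for some $i$, and put $\mathfrak n=e_iB_+e_i$.

At most two supports contain $i$. By (6.1), $\mathfrak n^m\subseteq\sum_bz_b\mathfrak n+N_{ii}$ for large $m$. A power of $\mathfrak n$ kills $N_{ii}$, so a power of $\mathfrak n$ kills $S$. It follows that $v\notin\mathfrak nv=e_iB_+v$. Hence the submodule $B_+v$ is proper, and so it is zero.

Thus every composition factor of $M$ is a vertex simple. The representation $M$ is nilpotent, so it is a discrete module over $\widehat{KQ}/\overline\Omega=A$, that is, a $C$-comodule.

The central elements $z_b$ show that there are no nonzero morphisms between these different classes of representations. This gives the stated decomposition. For each dimension vector, only finitely many $b$ contribute, and each contributes at most one family of Jordan blocks. Hence $(Q,\Omega)$ is tame. ∎

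## 7. Proof of Theorem C

The obstruction is already visible with one vertex.

**Example 7.1.** The algebra $A=K[[x,y]]/(xy)$ is tame [GP]. Let $Q$ have two loops $\alpha,\beta$, and choose $f\in x^2K[[x]]$ transcendental over $K(x)$. Define $\pi:\widehat{KQ}\to A$ by
$$\pi(\alpha)=x,\qquad\pi(\beta)=y+f(x).$$
Any polynomial relation $r$ satisfies $r(x,f(x))=0$, so it lies in the commutator ideal. Thus $\widehat{KQ}/\overline{I\cap KQ}=K[[\alpha,\beta]]$, which is not isomorphic to $A$. The corresponding tame admissible subcoalgebra is not equal to any $C(Q,\Omega)$.

**Lemma 7.2.** *The branches of $C$ are the subcoalgebras $D_b=(\ker\rho_b)^\perp$. The vertices belonging to $D_b$ are those of $\operatorname{supp}b$.*

*Proof.* The algebra $D_b^*=\rho_b(A)$ contains $tH_b$. Each nonzero ideal $L$ of it contains the nonzero $H_b$-ideal $(tH_b)L(tH_b)$, and so has finite codimension. Hence $D_b$ is a branch. Its vertices are the $i$ with $\rho_b(e_i)\ne0$.

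Conversely, let $D$ be a branch, and put $L=D^\perp$. The set $F$ of vertices in $D$ is finite. Otherwise all but one of them would span a proper infinite-dimensional subcoalgebra.

Every nonzero closed ideal of the infinite-dimensional algebra $A/L$ is open. By §4, products of open ideals of $A/L$ are open. So $A/L$ is prime and has no nonzero finite-dimensional ideal. The image of $N$ in $A/L$ is finite-dimensional, so $N\subseteq L$.

Only finitely many $b$ have support meeting $F$. The intersection of their kernels $\ker\rho_b$ has its $e_F$-corner in $N$. It therefore lies in $L$, because $1-e_F\in L$. Since $L$ is prime, it contains some $\ker\rho_b$. Thus $D\subseteq D_b$, and so $D=D_b$. ∎

Let $Q_b$ be the full subquiver on $\operatorname{supp}b$. It is finite. For all $i,j\in\operatorname{supp}b$ we have $\rho_b(e_iJe_j)\ne0$, while $\rho_b\pi$ kills every path not contained in $Q_b$. Hence $Q_b$ is strongly connected and has at least one arrow.

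**(b) implies (a).** Condition (b) depends only on the isomorphism class of $C$, since $Q$ is its Gabriel quiver. It therefore suffices to treat $C$ itself.

The map $\rho_b\pi$ factors through $\widehat{KQ_b}\cong H(1,\dots,1)$ and has infinite-dimensional image. Every nonzero ideal of this standard order has finite codimension. So the induced map on $\widehat{KQ_b}$ is injective.

It follows that $\tilde I=\bigcap_b\ker(\rho_b\pi)$ is the closed span of the paths contained in no $Q_b$. Lemma 6.1 and (2.1) now apply.

**(a) implies (b).** Suppose some $Q_b$ is not cyclic. Being strongly connected, it has a vertex $i$ that is the source of two distinct arrows $\beta,\gamma$. Complete them by shortest return paths to simple cycles $p,q$ at $i$. Then $\beta$ occurs once in $p$ and does not occur in $q$.

For an arrow $\alpha:j\to k$ of $Q_b$, regard $\rho_b\pi(\alpha)$ as a matrix of size $\operatorname{rank}\rho_b(e_k)\times\operatorname{rank}\rho_b(e_j)$. We have
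$$\rho_b(J_2)=\operatorname{rad}^2H_b\supseteq t^3M_n(K[[t]]).$$
Lemma 2.1 therefore lets us change the entries of these matrices independently, by arbitrary elements of $t^3K[[t]]$.

The field $K((t))$ has infinite transcendence degree over $K$. So every coset of $t^3K[[t]]$ contains an element transcendental over any given finitely generated extension of $K$ inside $K((t))$. Choosing the finitely many entries in turn, we make them algebraically independent over $K$. Let $\pi'$ and $C'\cong C$ be the resulting presentation and admissible subcoalgebra.

Suppose $C'=C(Q,\Omega)$. By algebraic independence, every element of $\Omega$ vanishes on generic matrices of the given sizes for the arrows of $Q_b$, with all other arrows sent to zero.

Specialize the matrix of each $\alpha$ to have a commuting variable $x_\alpha$ in its upper left entry and zeros elsewhere. This shows that $e_i\Omega e_i$ is killed by the continuous homomorphism
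$$e_i\widehat{KQ}e_i\to K[[x_\alpha:\alpha\text{ an arrow of }Q_b]]$$
that sends each path in $Q_b$ to its commutative monomial and all other paths to zero. Since $\overline\Omega=\ker\pi'$, this homomorphism factors through $A_{ii}$.

Let $M_d\subseteq A_{ii}$ be the preimage of the ideal of series of order at least $d$. Lemma 3.2(a) gives $\dim M_d/M_{d+1}\le2$. However, for $d=2|p||q|$, the paths
$$p^{2|q|},\qquad p^{|q|}q^{|p|},\qquad q^{2|p|}$$
give three monomials of degree $d$ with different exponents of $x_\beta$. This is a contradiction, so (a) fails.

Finally, a noncyclic $Q_b$ contains the two distinct simple cycles $p,q$ through $i$. This proves the last assertion of Theorem C. ∎

## References

[BD1] I. Burban, Yu. Drozd, *Derived categories of nodal algebras*, J. Algebra 272 (2004), 46–94; arXiv:math/0307060.

[BD2] I. Burban, Yu. Drozd, *Non-commutative nodal curves and derived tame algebras*, arXiv:1805.05174.

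[D1] Yu. A. Drozd, *Tame and wild matrix problems*, Lecture Notes in Math. 832, Springer, 1980, 242–258.

[D2] Yu. A. Drozd, *Finite modules over purely Noetherian algebras*, Trudy Mat. Inst. Steklov. 183 (1990), 86–96; English translation: Proc. Steklov Inst. Math. 183 (1991), 97–108.

[GP] I. M. Gelfand, V. A. Ponomarev, *Indecomposable representations of the Lorentz group*, Russian Math. Surveys 23 (1968), no. 2, 1–58.

[I] M. C. Iovanov, *The tame-wild dichotomy conjecture for infinite dimensional algebras*, arXiv:1803.00173.

[JMN1] P. Jara, L. M. Merino, G. Navarro, *On path coalgebras of quivers with relations*, Colloq. Math. 102 (2005), 49–65.

[JMN2] P. Jara, L. M. Merino, G. Navarro, *Localization in tame and wild coalgebras*, J. Pure Appl. Algebra 211 (2007), 342–359; arXiv:math/0701340.

[Re] I. Reiner, *Maximal Orders*, Academic Press, 1975.

[Ri] C. M. Ringel, *The representation type of local algebras*, Lecture Notes in Math. 488, Springer, 1975, 282–305.

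[Ro] L. Rowen, *Some results on the center of a ring with polynomial identity*, Bull. Amer. Math. Soc. 79 (1973), 219–223.

[S1] D. Simson, *Coalgebras, comodules, pseudocompact algebras and tame comodule type*, Colloq. Math. 90 (2001), 101–150.

[S2] D. Simson, *Path coalgebras of quivers with relations and a tame-wild dichotomy problem for coalgebras*, Lecture Notes in Pure and Appl. Math. 236, 465–492.

[S3] D. Simson, *Path coalgebras of profinite bound quivers, cotensor coalgebras of bound species and locally nilpotent representations*, Colloq. Math. 109 (2007), 307–343.

[W] D. Woodcock, *Some categorical remarks on the representation theory of coalgebras*, Comm. Algebra 25 (1997), 2775–2794.
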